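# Exponent 1/4 beyond the mean field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ferromagnets whose spins range over the images of a unit vector under the symmetry group of the $n$-dimensional cube. For some directions of this vector, mean field theory gives a continuous transition with exponent $1/4,1/6,\dots$ in place of $1/2$. We prove that for every such direction the nearest-neighbour model on $\mathbb Z^d$ has a first-order transition when $d$ is large. This includes the six-state cubic model, the borderline case not covered by the theorem of Biskup and Chayes. Its magnetization jumps by $(1+o(1))\sqrt{5/(4d)}$, and the exponent $1/4$ survives at distances from the transition that are small but much larger than $d^{-2}$.

KEY WORDS: Critical exponent. Cubic model. First-order transition. Infrared bound. $1/d$ expansion.

---

The spins of our model have $n\ge2$ components. Fix a unit vector $a\in\mathbb R^n$, let $W$ be the group of signed permutations of the coordinates, and let $\nu$ be the uniform measure on the orbit $\Omega=Wa$. For $n=3$ this is Nudelman's model [1]. The edge direction $a=\mathbf e_1$ gives the six-state cubic model of Kim, Levy and Uffer [2]. Both papers find that this direction is exceptional in mean field theory. We keep $n$ independent of the lattice dimension $d$.

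Put
$$\Lambda(\theta)=\log\int e^{\theta\cdot S}\,d\nu(S),\qquad I(m)=\sup_\theta\,[\theta\cdot m-\Lambda(\theta)].$$
The map $\nabla\Lambda$ is an analytic diffeomorphism of $\mathbb R^n$ onto the interior $O$ of the convex hull of $\Omega$, with inverse $\nabla I$. The single-spin covariance at mean $m$ is $\Sigma(m)=\nabla^2\Lambda(\nabla I(m))$.

At inverse temperature $J$, the mean field magnetization $M_{\rm MF}(J)$ is the largest length of a minimizer of $I(m)-J|m|^2/2$. The direction of $m$ is not prescribed. Define
$$\alpha=\sum_i a_i^4,\qquad \lambda(t)=\Lambda(t\mathbf e_1)=\log\frac1n\sum_i\cosh(ta_i).$$
The next statement reduces the mean field problem to a scalar one, of the kind studied by Ellis and Newman [3].

**Theorem 1.** *$M_{\rm MF}$ leaves zero continuously if and only if*
$$\lambda(t)<t^2/2n\quad\text{for all }t\neq0.\tag{1}$$
*In that case the transition is at $J=n$, and $\alpha\le3/n$. If $\alpha<3/n$, then $M_{\rm MF}\asymp(J-n)^{1/2}$ as $J\downarrow n$. If $\alpha=3/n$, there are $k\ge3$ and $B>0$ such that*
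$$\lambda(t)=\frac{t^2}{2n}-B\Big(\frac tn\Big)^{2k}+O(t^{2k+2}),\qquad M_{\rm MF}\sim\Big(\frac{J-n}{2kB}\Big)^{1/(2k-2)}.\tag{2}$$

*Proof.* By symmetry, $I(s\mathbf e_1)$ is the Legendre transform $\lambda^*(s)$. The fourth moments of $\nu$ are $\alpha/n$ and $(1-\alpha)/(n(n-1))$, which gives
$$I(m)=\frac n2|m|^2+\frac{n^2(3-n\alpha)}{24}\sum_i m_i^4+\frac{n^2(n\alpha-1)}{4(n-1)}\sum_{i<j}m_i^2m_j^2+O(|m|^6).\tag{3}$$
If (1) fails at $t$, then $\lambda^*(s)\le ns^2/2$ for $s=\lambda'(t)\ne0$. Hence $\inf_{m\neq0}2I(m)/|m|^2$ is attained, and $M_{\rm MF}$ jumps at that value of $J$.

Now assume (1). Averaging over signs shows that $e^{\Lambda(\theta)}$ is the mean of $\prod_i\cosh(\theta_i|a_{\pi(i)}|)$ over permutations $\pi$. A uniformly permuted vector is negatively associated [4]. In particular, the mean of a product of positive increasing functions of distinct coordinates is at most the product of their means. Thus $\Lambda(\theta)\le\sum_i\lambda(\theta_i)$, and
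$$I(m)\ge\sum_i\lambda^*(m_i)>\frac n2|m|^2\qquad(m\ne0).\tag{4}$$
So the minimizer is $0$ for $J\le n$, and all minimizers tend to $0$ as $J\downarrow n$. By (3) and (4), $\alpha\le3/n$. Since $\alpha\ge1/n$, the quartic form in (3) is positive definite when $\alpha<3/n$, which gives the exponent $1/2$.

Let $\alpha=3/n$. The function $\lambda$ is not quadratic, so (1) gives the expansion in (2). Consequently $\lambda^*(s)=ns^2/2+Bs^{2k}+O(s^{2k+2})$. The difference $I(m)-I(|m|\mathbf e_1)$ is analytic in the $m_i^2$ and vanishes on the axes. By (3),
$$I(m)-I(|m|\mathbf e_1)=\big(2A+O(|m|^2)\big)\sum_{i<j}m_i^2m_j^2,\qquad A=\frac{n^2}{4(n-1)}.\tag{5}$$
Small minimizers therefore lie on the axes, and minimizing along an axis gives (2). ∎

We call $a$ *exceptional* if (1) holds and $\alpha=3/n$. For $n\le3$, condition (1) always holds: compare Taylor coefficients using $n^{-1}\sum_i a_i^{2j}\le 1/n\le(2j-1)!!/n^j$, where the last inequality is strict for $j\ge3$. For $n=3$ the exceptional directions are thus exactly the edges. There
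$$\lambda(t)=t^2/6-t^6/3240+\cdots,\qquad k=3,\quad B=9/40,\quad A=9/8.$$

We now ask whether the exceptional exponents survive correlations between spins. Put $q=2d$, and let $D(x,y)=1/q$ for neighbours $x,y\in\mathbb Z^d$ and $D(x,y)=0$ otherwise. The Boltzmann weight is
$$\exp\Big(\frac Jq\sum_{\langle xy\rangle}S_x\cdot S_y+h\cdot\sum_xS_x\Big),$$
relative to the product of the measures $\nu$. The pressure $p(J,h)$ is convex. Its subgradients are exactly the pairs
$$(E,m)=\big(\tfrac12\mu(S_0\cdot(DS)_0),\ \mu(S_0)\big),$$
where $\mu$ is a translation-invariant Gibbs state [5].

We call a limit of gradients of $p$, taken at points tending to $(J,h)$, a *phase* at $(J,h)$. The subdifferential is the convex hull of the phases [6], and a limit of phases is again a phase. Let $M(J)$ be the largest $|m|$ among translation-invariant Gibbs states at $h=0$. It is attained by a phase.

**Theorem 2.** *Let $a$ be exceptional, and put*
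$$y_0=\Big(\frac{A}{(k-1)Bq}\Big)^{1/(k-2)}.$$
*For all sufficiently large $d$ there is a point $J_d=n+n/q+O(y_0/q)$ with the following properties.*

*(a) The energy $\partial_Jp(J,0)$ jumps at $J_d$ by $(1+o(1))\,y_0/2$.*

*(b) For every $N$ there is a constant $C_N$ such that $M(J)\le C_Nd^{-N}$ for $0<J<J_d$.*

*(c) As $d\to\infty$ and $J\to n$ with $J\ge J_d$, we have $M(J)^2=(1+o(1))\,y$, where $y$ is the largest root of*
$$J-J_d=2kB\,y^{k-1}-\frac{4A}{q}\,y+\frac{2(k-2)A}{(k-1)q}\,y_0.\tag{6}$$
*In particular, $M(J_d)^2=(1+o(1))\,y_0$.*

For the six-state model this reads $J_d=3+3/(2d)+O(d^{-2})$ and
$$M(J)^2=(1+o(1))\left[\frac5{6d}+\sqrt{\frac{25}{144d^2}+\frac{20}{27}(J-J_d)}\right]\qquad(J\ge J_d).$$
The energy jumps by $(1+o(1))\,5/(8d)$. The law $M\sim(20(J-J_d)/27)^{1/4}$ holds for $d^{-2}\ll J-J_d\ll1$, and closer to $J_d$ it is cut off by the jump.

Kim and Levy [7] predicted a first-order transition in the six-state model by approximate methods. The closest rigorous result is that of Biskup and Chayes [8]. They proved that the true magnetization minimizes the mean field free energy up to an error $O(1/d)$. From this they deduced a first-order transition for $a=\mathbf e_1$, $n\ge4$ and large $d$, where mean field theory already has one. For $n=3$ the mean field free energy has no barrier, and the barrier that we find has height of order $d^{-3}$.

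We therefore improve their error to any power of $1/d$. The corrections to the free energy take the form of the formal expansion of Plefka and of Georges and Yedidia [9]. As in [8], the starting point is the infrared bound. Also as in [8], we do not prove that $M$ vanishes exactly below $J_d$. Our threshold on $d$ is not explicit.

Fix $R\ge1$, and let $0<J<R$, $|h|<R$ and $d\ge5$. Constants never depend on $d$, $J$ or $h$. Suppose that $p$ is differentiable at $(J,h)$, with gradient $(E,m)$. Let $\mu$ be a weak limit of the Gibbs measures on tori of even side, and put
$$\sigma_x=S_x-m,\qquad u_r(x)=((JD)^r\sigma)_x,\qquad\theta=h+Jm.$$

**Lemma 3.** *For all integers $r,s\ge1$, $\ \|u_r(x)\|_{L^s(\mu)}\le C_{r,s}\,q^{-r/2}$.*

*Proof.* Gaussian domination [10] states that on an even torus, for any single-spin measure and any $f$ with $\sum_xf_x=0$,
$$\Big\langle\exp\sum_xf_x\cdot S_x\Big\rangle\le\exp\frac{(f,(1-D)^{-1}f)}{2J}.$$
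For finitely supported $f$ this passes to $\mu$. Take $f=tJ^r(D^r(0,\cdot)-1_Q/|Q|)\,\mathbf e_i$, and let the cube $Q$ increase to $\mathbb Z^d$. Almost every ergodic component of $\mu$ is a Gibbs state, and so has magnetization $m$. The average of $S$ over $Q$ therefore tends to $m$ almost surely. Dominated convergence gives
$$\mu\big(e^{tu_r^i(0)}\big)\le\exp\Big(\frac{t^2J^{2r-1}}2\int\frac{\hat D^{2r}}{1-\hat D}\Big),\qquad\hat D(\omega)=\frac1d\sum_j\cos\omega_j,$$
with normalized integration over $[-\pi,\pi]^d$.

Since $\hat D$ is an average of $d$ independent, bounded, centred variables, $\int\hat D^{4r}\le Cq^{-2r}$. By Jensen's inequality, applied to averages over five of the coordinates, $\int(1-\hat D)^{-2}$ is at most its finite value for $d=5$. Cauchy–Schwarz now bounds the exponent by $Ct^2q^{-r}$, and the moment bounds follow. ∎

For a function $f$ on $\Omega$, write $\tilde f(\theta)=\int f\,e^{\theta\cdot S-\Lambda(\theta)}d\nu$. The Gibbs property says that
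$$\mu\big(f(S_x)\mid S_y,\ y\ne x\big)=\tilde f(\theta+u_1(x)).\tag{7}$$
In particular, $m=\mu(\nabla\Lambda(\theta+u_1(0)))$. Since $\mu(u_1)=0$, Lemma 3 gives
$$\xi:=\nabla\Lambda(\theta)-m=O(1/q).\tag{8}$$
Both $m$ and $m+\xi$ lie in the compact convex set $K=\operatorname{conv}\nabla\Lambda(\{|\theta'|\le2R\})\subset O$.

The next lemma says that the magnetization determines the energy to all orders.

**Lemma 4.** *There are real-analytic, $W$-invariant functions $\mathcal E_j(J,m)$ on $\mathbb R\times O$, with*
$$\mathcal E_0=\tfrac12|m|^2,\qquad\mathcal E_1=\tfrac J2\operatorname{tr}\Sigma(m)^2,$$
*such that every phase $(E,m)$ at $(J,h)$ satisfies $m\in K$ and, for every $N$,*
$$\Big|E-\sum_{j<N}q^{-j}\mathcal E_j(J,m)\Big|\le C_NJ^{-1}q^{-N}.\tag{9}$$

*Proof.* By continuity it suffices to treat points where $p$ is differentiable.

*Step 1: diagrams.* A diagram $G$ is a finite connected rooted multigraph in which each vertex $v$ carries a monomial $f_v$ in the components of $S-m$. A vertex is *blank* if $f_v=1$, and *labelled* otherwise. The value of $G$ is
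$$[G]=\sum_{(x_v)}\ \prod_{\text{edges }vw}JD(x_v,x_w)\ \mu\Big(\prod_vf_v(S_{x_v})\Big),$$
where the sum runs over placements of the vertices in $\mathbb Z^d$ with the root at $0$. If $G$ has $V$ vertices and $L$ edges, its cycle rank is $\ell=L-V+1$. At most $q^{V-1}$ placements contribute, so their total weight is $O(q^{-\ell})$.

A *leaf* is a non-root vertex of degree one whose label has degree one. Its *tail* is the longest path from it whose inner vertices are blank, non-root and of degree two. Distinct tails are edge-disjoint. Summing over a tail of length $r$ produces a component of $u_r$ at its base. Hölder's inequality and Lemma 3 therefore give
$$|[G]|\le C_G\,q^{-\ell-r(G)/2},\tag{10}$$
where $r(G)$ is the total length of the tails.

If $G$ is entirely blank, then $[G]$ is $(J/q)^L$ times the number of contributing placements. Sorting these by the set of coordinate directions used writes their number as a finite sum $\sum_s c_s\binom ds$. This is a polynomial in $d$, of degree at most $V-1$. Hence $[G]$ is $J^L$ times a polynomial in $1/q$ that is divisible by $q^{-\ell}$.

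*Step 2: reduction at a vertex.* Let $v$ be labelled, and let $X$ be the set of the other labelled vertices. Form $G_{i_1\dots i_j}$ by making $v$ blank and attaching to it $j$ new leaves, labelled $\sigma^{i_1},\dots,\sigma^{i_j}$. We claim that
$$[G]=\sum_{0\le j<2N}\frac1{j!}\sum_{i_1,\dots,i_j}\partial_{i_1}\cdots\partial_{i_j}\tilde f_v(\theta)\,[G_{i_1\dots i_j}]+\text{merged terms}+O(q^{-N}).\tag{11}$$
The merged terms form a finite sum of diagrams of larger cycle rank, with coefficients analytic in $(\theta,m)$.

To see this, first consider placements with $x_w\ne x_v$ for all $w\in X$. By (7) we may replace $f_v(S_{x_v})$ by $\tilde f_v(\theta+u_1(x_v))$. We then replace this by its Taylor polynomial in $u_1$. The error is $O(\mu|u_1|^{2N})=O(q^{-N})$.

The remaining placements have the indicator
$$\sum_{\emptyset\ne Y\subset X}(-1)^{|Y|+1}\,1\{x_w=x_v\text{ for all }w\in Y\}.$$
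On them we add the original term and subtract the Taylor terms. Each $Y$ identifies $|Y|+1$ vertices, multiplies their labels, and raises the cycle rank by $|Y|$. This proves (11).

When $v$ is a leaf, the coefficient for $j=0$ is a component of $\xi$. We record such factors separately.

*Step 3: termination.* Apply (11) repeatedly to terms $c(\theta,m)\,\xi^\beta[G]$, where $\beta$ is a multi-index. Discard a term if $|\beta|+\ell+r(G)/2\ge N$, since it is then $O(q^{-N})$ by (8) and (10). Otherwise keep it if $G$ is entirely blank. In all other cases reduce it at a labelled vertex, choosing a leaf only if there is no other choice.

Each reduction produces finitely many terms, so it suffices to exclude an infinite chain of reductions. Along such a chain the cycle rank is nondecreasing and bounded, so merging eventually stops. After finitely many more steps, the only labelled vertices are leaves.

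Reducing a leaf with $j\ne1$ increases $2|\beta|+\#\{\text{leaves}\}$, and reducing it with $j=1$ leaves this number unchanged. The number stays below $2N$, so eventually only $j=1$ occurs. Each such step lengthens a tail, which contradicts $r(G)<2N$.

Thus every $[G]$ equals a finite sum of kept terms, up to $O(q^{-N})$. In these terms substitute $\theta=\nabla I(m+\xi)$ and expand in $\xi$. Up to the same error, $[G]$ becomes a polynomial in $J$, $1/q$ and $\xi$, with coefficients analytic in $m\in O$.

*Step 4: elimination of $\xi$.* Expand the identity $m=\mu(\nabla\Lambda(\theta+u_1))$ in $u_1$. This writes $\xi$, up to $O(q^{-N})$, as a combination of stars with a blank root and at least two leaves.

Reduce these stars. Without merging, $|\beta|+\#\{\text{leaves}\}$ never decreases. So every kept term has $|\beta|\ge2$ or $\ell\ge1$. Hence
$$\xi=\Pi(J,m;1/q,\xi)+O(q^{-N}),$$
where each monomial of $\Pi$ is divisible by $1/q$ or is at least quadratic in $\xi$. Substituting this equation into itself raises the least total degree, in $(1/q,\xi)$, of the monomials that still contain $\xi$. By (8), after $N$ substitutions
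$$\xi=\sum_{1\le j<N}q^{-j}\xi_j(J,m)+O(q^{-N}),$$
with analytic $\xi_j$.

Now $J(2E-|m|^2)=\mu(\sigma_0\cdot u_1(0))$ is a sum of $n$ one-edge diagrams. Reduction never removes an edge, so all their kept terms are divisible by $J$. Eliminating $\xi$ and dividing by $J$ gives (9).

*Step 5: identification of the coefficients.* Fix $0<J<1$ and $|h|<1$, and let $d\to\infty$. By (8), $m$ tends to the solution of $m=\nabla\Lambda(h+Jm)$, which is unique because $\|\nabla^2\Lambda\|\le1$. The limiting pairs $(J,m)$ fill an open set.

It follows that two expansions of $E$ with analytic coefficients, both valid up to $o(q^{-s})$, have the same coefficients through order $s$. Indeed, the first nonzero difference would vanish on this open set. So the $\mathcal E_j$ are independent of $N$ and are $W$-invariant. We may also find $\mathcal E_0$ and $\mathcal E_1$ by a direct calculation.

Write $u_1=u_1(0)$ and $\Sigma=\Sigma(m)$. By (7), (8) and Lemma 3,
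$$\mu(\sigma_0\cdot u_1)=\mu(u_1\cdot\Sigma u_1)+O(q^{-3/2}).$$
Translation invariance gives $\mu(u_1^iu_1^j)=\mu(\sigma_0^iu_2^j(0))$. Decompose $u_2(0)=J^2\sigma_0/q+w$. Then $w$ does not involve $S_0$, and $\|w\|_2=O(1/q)$. By (7),
$$\mu(\sigma_0^iw^j)=O(q^{-3/2}),\qquad\mu(\sigma_0^i\sigma_0^j)=\Sigma_{ij}+O(q^{-1/2}).$$
Therefore $J(2E-|m|^2)=J^2q^{-1}\operatorname{tr}\Sigma^2+O(q^{-3/2})$, as required. ∎

Define the corrected free energy
$$\Gamma_N(J,m)=I(m)-\sum_{j<N}q^{-j}\int_0^J\mathcal E_j(s,m)\,ds.$$
Equation (9) is an approximate Hamilton–Jacobi equation for $p$. The use of convexity to select the right solution of such an equation is known from mean field disordered systems [11]. We need a quantitative version that also controls each phase.

**Theorem 5.** *Fix any $a$, any $J_0\ge1$ and any $N$, and take $R=2J_0$. For large $d$ and $0<J\le J_0$, every phase $(E,m)$ at $(J,0)$ satisfies*
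$$\Gamma_N(J,m)\le\min_K\Gamma_N(J,\cdot)+Cq^{-N}.\tag{12}$$
*Moreover, $p(J,0)=-\min_K\Gamma_N(J,\cdot)+O(q^{-N})$.*

*Proof.* Put $\delta=q^{-4N}$, $\Gamma=\Gamma_{8N}$ and $\mathcal E=-\partial_J\Gamma$. Define
$$P(J,h)=\max_{m\in K}\,[h\cdot m-\Gamma(J,m)]$$
on the cone $T=\{0\le J\le J_0,\ |h|\le2(J_0-J)\}$.

For large $d$ we have $|\nabla_m\mathcal E|\le2$ and $\nabla_m^2\mathcal E\ge\frac12$ on $[0,J_0]\times K$. By Lemma 4, every phase in $T$ with $J\ge\delta$ satisfies $|E-\mathcal E(J,m)|\le C\delta$. Also $p(0,h)=P(0,h)=\Lambda(h)$, so $|p-P|\le C\delta$ for $J\le2\delta$.

Let $(E,m)$ be a phase at $(J,h)\in T$, and let $\delta\le\eta\le J$. Put $v=\nabla_m\mathcal E(J,m)$ and $(J',h')=(J-\eta,h+\eta v)\in T$. Let $m'$ attain $P(J',h')$. Convexity of $p$ and Taylor's formula give
$$p(J',h')\ge p(J,h)-\eta E+\eta\,v\cdot m,$$
$$P(J',h')=h\cdot m'-\Gamma(J,m')+\eta\,v\cdot m'-\eta\,\mathcal E(J,m')+O(\eta^2).$$
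Subtracting and using the uniform convexity of $\mathcal E$, we obtain
$$(p-P)(J',h')\ge p(J,h)-[h\cdot m'-\Gamma(J,m')]+\tfrac\eta4|m'-m|^2-C\eta^2.\tag{13}$$
With $\eta=\delta$ this gives $(p-P)(J,h)\le(p-P)(J',h')+C\delta^2$. Iterating at most $J_0/\delta$ times yields $p\le P+C\delta$ on $T$.

For the opposite bound, fix $\bar m\in K$ and put $F(J,h)=p(J,h)-h\cdot\bar m+\Gamma(J,\bar m)$. For $J\ge2\delta$, take $v=\nabla_m\mathcal E(J,\bar m)$ and $(J',h')=(J-\delta,h+\delta v)$. Let $(E,m)$ now be a phase at $(J',h')$. The subgradient inequality gives
$$F(J,h)-F(J',h')\ge\delta\big[\mathcal E(J,m)-\mathcal E(J,\bar m)-v\cdot(m-\bar m)\big]-C\delta^2\ge-C\delta^2.$$
Since $F\ge-C\delta$ for $J\le2\delta$, iteration gives $F\ge-C\delta$ on $T$. Hence $|p-P|\le C\delta$.

Finally, for $J\ge\sqrt\delta$, apply (13) with $h=0$ and $\eta=\sqrt\delta$:
$$\big[\Gamma(J,m')-\min_K\Gamma(J,\cdot)\big]+\tfrac14\sqrt\delta\,|m'-m|^2\le C\delta.$$
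Both terms on the left are nonnegative, so $|m-m'|\le C\delta^{1/4}$. As $\Gamma$ is Lipschitz on $K$, we get $\Gamma(J,m)\le\min_K\Gamma+C\delta^{1/4}$. For $J<\sqrt\delta$ the same bound is immediate, because $|m|\le J$ by (7) and $\Gamma=I+O(J)$. Replacing $\Gamma$ by $\Gamma_N$ costs $O(q^{-N})$. ∎

*Proof of Theorem 2.* Take $h=0$, $J_0=n+1$ and $N\ge4$. The corrections in $\Gamma_N$ are even and analytic in $m$, so on $K$
$$\Gamma_N(J,m)-\Gamma_N(J,0)\ge\Big[I(m)-\frac n2|m|^2\Big]+\Big(\frac{n-J}2-\frac Cq\Big)|m|^2.$$
Combine this with (4) and (12). For a suitable constant $C'$ and $J\le n-C'/q$, every phase has $|m|^2\le Cq^{1-N}$. Also, all phases have $m\to0$ as $J\to n$ and $d\to\infty$. It remains to study this joint limit, to which the symbol $o(1)$ refers below.

*Step 1: the sign of the quartic term.* Formula (5) persists for $\Gamma_N$, with an extra $O(1/q)$ in the coefficient. So $\Gamma_N(J,m)\ge\Gamma_N(J,|m|\mathbf e_1)$ for small $m$. Put
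$$g(y)=\Gamma_N(J,\sqrt y\,\mathbf e_1)-\Gamma_N(J,0).$$
By (12), every phase satisfies
$$g(|m|^2)\le g(y')+Cq^{-N}\quad\text{for all small }y'\ge0.\tag{14}$$

The matrix $\Sigma(s\mathbf e_1)$ is diagonal, and its last $n-1$ entries are equal. Its trace is $1-s^2$, because the spins have unit length. Its first entry is $1/(\lambda^*)''(s)=1/n+O(s^4)$, because $a$ is exceptional. Therefore
$$\operatorname{tr}\Sigma(s\mathbf e_1)^2=\frac1n-\frac{2s^2}n+\frac{s^4}{n-1}+O(s^6).$$
The term of order $1/q$ in $\Gamma_N$ is $-J^2\operatorname{tr}\Sigma^2/(4q)$. Hence, as $y\to0$,
$$g(y)=-\tau y-(A+o(1))\frac{y^2}q+(B+o(1))\,y^k,\tag{15}$$
where
$$\tau(J)=\frac{J-n}2-\frac{J^2}{2nq}+O(q^{-2}),\qquad\tau'(J)=\frac12+O(1/q).$$
Correlations thus make the quartic coefficient negative for every exceptional direction.

*Step 2: a forbidden interval.* Put $\kappa=Ay_0/q$, $y=y_0z$ and $t=\tau/\kappa$. Then
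$$\frac{g(y)}{\kappa y_0}=f_t(z)+o(1)(z^2+z^k),\qquad f_t(z)=-tz-z^2+\frac{z^k}{k-1}.$$
Since $\kappa y_0\ge cq^{-3}$ and $N\ge4$, the error in (14) is $o(\kappa y_0)$.

Let $t_0=-(k-2)/(k-1)$. On $[0,\infty)$, the function $f_t$ has the unique minimizer $0$ for $t<t_0$, and the two minimizers $0$ and $1$ for $t=t_0$. For $t>t_0$ its unique minimizer is the largest root $z(t)>1$ of
$$\frac k{k-1}z^{k-1}-2z=t.\tag{16}$$
We set $z(t_0)=1$.

Take any sequence of phases with $d\to\infty$ and $J\to n$, and put $z=|m|^2/y_0$. Pass to a subsequence along which $t$ has a limit in $[-\infty,\infty]$. Then (14) gives the following alternatives.

- If the limit is below $t_0$, then $z\to0$.
- If the limit is $t_0$, every limit point of $z$ is $0$ or $1$.
- If the limit is above $t_0$, then $z/z(t)\to1$.

For the limit $+\infty$, first rescale $z$ by $t^{1/(k-1)}$. The limiting function is then $-\zeta+\zeta^k/(k-1)$, which has a unique minimizer.

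Call a phase *low* if $z\le1/4$ and *high* if $z\ge3/4$. By the alternatives, there is $\eta_0>0$ such that, for large $d$ and $J\le n+\eta_0$, every phase is low or high. All are low when $t\le t_0-1$, and all are high when $t\ge t_0+1$.

*Step 3: a single jump.* The window $|t-t_0|\le1$ has length $O(y_0/q)$ in $J$. In it, Lemma 4 gives
$$E=E_*+\big(\tfrac12+O(1/q)\big)|m|^2+o(y_0),\tag{17}$$
where $E_*$ depends only on $d$. So every low phase in the window has smaller energy than every high one. By convexity of $p$, the energy is nondecreasing in $J$. A low phase therefore cannot occur at a larger $J$ than a high one.

Let $J_d$ be the infimum of the couplings that have a high phase. This definition does not involve $N$. Below $J_d$ all phases are low, and on $(J_d,n+\eta_0]$ all are high. Limits of phases are phases, so both kinds occur at $J_d$.

By Step 2 this forces $t(J_d)\to t_0$, with $z\to0$ for the low phases at $J_d$ and $z\to1$ for the high ones. Now $\tau(J_d)=O(\kappa)$ gives the stated value of $J_d$, and (17) gives (a).

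For $J\ge J_d$, the value $M(J)$ is attained by a high phase, and
$$t=t_0+o(1)+(1+o(1))\frac{J-J_d}{2\kappa}.$$
The function $z(t)$ is continuous, at least $1$, and asymptotic to a multiple of a power of $t$. Step 2 therefore gives
$$M(J)^2=(1+o(1))\,y_0\,z\Big(t_0+\frac{J-J_d}{2\kappa}\Big).$$
Multiplying (16) by $2\kappa$ turns it into (6), which proves (c).

For $n-C'/q\le J<J_d$, we have $t\le t_0+o(1)\le-\frac12+o(1)$ and $z=o(1)$. Hence $g(|m|^2)\ge\kappa|m|^2/4$. Taking $y'=0$ in (14) gives $|m|^2\le Cq^{-N}/\kappa\le Cq^{2-N}$. Smaller $J$ were treated at the start, and $N$ is arbitrary, so (b) follows. ∎

The ordinary directions behave differently. Suppose that (1) holds and $\alpha<3/n$. By (3), for small $m$ and large $d$,
$$c|m|^4\le\Gamma_{2N}(J,m)-\Gamma_{2N}(J,0)+\tau|m|^2\le C|m|^4,$$
where again $\tau'=\frac12+O(1/q)$. Let $J_*$ be the zero of $\tau$. For $J$ near $n$, inequality (12) gives
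$$c\,(J-J_*)_+-Cq^{-N}\le M(J)^2\le C\,(J-J_*)_++Cq^{-N}.$$
So the exponent $1/2$ persists down to any power of $1/d$. Among the three-component models, only the edge directions give a jump at the onset of order that is as large as a power of $1/d$.

To finish, we determine which cases of Theorem 2 occur. For $n=2$ there is no exceptional direction, since $\alpha\le1<3/2$, in agreement with [1]. If $n$ may be chosen freely, every $k\ge3$ occurs.

To see this, take the equal mixture of the Gauss quadrature rules with $k$ and $2k$ nodes for the standard normal law. It is symmetric and has at least $k$ positive nodes. Its moments of order $2j$ equal the Gaussian ones for $j<k$. For $j\ge k$ they are strictly smaller, because $x^{2j}$ lies above its Hermite interpolant at the nodes of either rule, and differs from it for the $k$-node rule.

Change the weights slightly to rational values, keeping the symmetry. Restore the $k-1$ even moment equalities by moving $k-1$ symmetric pairs of nodes. The implicit function theorem allows this, since the Jacobian is a nonzero multiple of a Vandermonde determinant. The strict inequalities persist: by continuity for finitely many $j$, and by boundedness of the nodes for the rest.

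For a common denominator $n$, the absolute value of the resulting variable is uniform on a list $x_1,\dots,x_n$, with repetitions allowed. The vector $a=(x_i/\sqrt n)$ is then exceptional with the prescribed $k$. Thus every mean field exponent $1/4,1/6,1/8,\dots$ is realized by a cubic orbit. On $\mathbb Z^d$ with $d$ large, the exponent $1/(2k-2)$ is cut off by a magnetization jump of order $d^{-1/(2k-4)}$.
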